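\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{OP}{Open Problem}
\numberwithin{equation}{section}
\title{\bf Small-ball constants of SPDEs,\\ beyond moderate deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

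\begin{document}
\maketitle

\begin{abstract}
Khoshnevisan, Kim, and Mueller found the small-ball constant of the nonlinear stochastic heat equation at one spatial point, over a short time interval, for a bounded noise coefficient and probabilities that decay at most polynomially. We prove that the restriction on the decay can be removed altogether when the coefficient does not vanish at the starting value. We then consider time intervals of fixed length. The same constant is correct for the parabolic Anderson model, but not in general. When the coefficient has no zeros and has nonzero limits at infinity, we identify the constant by a variational formula. Without such limits it can fail to exist.
\end{abstract}

\noindent{\it Keywords:} Stochastic partial differential equations, small-ball probabilities, large deviations.\\
{\it AMS 2020 subject classification:} Primary: 60H15, Secondary: 60G17, 60F10.

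\section{Introduction and main results}

A small-ball estimate describes the logarithm of the probability that a continuous process stays within distance $r$ of its starting point, as $r\downarrow0$. The leading coefficient, when there is one, is the \emph{small-ball constant}. The subject began with Chung \cite{Chung}, and Li and Shao \cite{LS} survey the Gaussian theory. We need one result from that theory. Let $F$ be a fractional Brownian motion with $F(0)=0$ and $\E|F(t)-F(s)|^2=|t-s|^{1/2}$. Li and Linde \cite{LL} proved that
\begin{equation}\label{lambda}
\lambda=-\lim_{r\downarrow0}r^4\log\P\Big\{\sup_{t\in[0,1]}|F(t)|\le r\Big\}\quad\text{exists in }(0\,,\infty).
\end{equation}

Our subject is the following SPDE on the torus $\T=[-1\,,1]\cong\R/(2\Z)$:
\begin{equation}\label{u}
\partial_tu=\partial_y^2u+\sigma(u)\dot W\quad\text{on }(0\,,\infty)\times\T,\qquad u(0)=u_0.
\end{equation}
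Here $\dot W$ is space-time white noise, $\sigma$ and $u_0$ are non-random and Lipschitz continuous, and $u$ is the mild solution \cite{Walsh}. Fix $x\in\T$, and set
\[
\sigma_0=\sigma(u_0(x)),\qquad
\Pi(\eps\,,r)=\P\Big\{\sup_{t\in[0,\eps]}|u(t\,,x)-u_0(x)|\le r\Big\}.
\]
Khoshnevisan, Kim, and Mueller \cite[Theorem 1.1]{KKM} proved that
\begin{equation}\label{short}
\lim_{\eps\downarrow0}\frac1{\phi(\eps)}\log\Pi\Big(\eps\,,\big(\eps/\phi(\eps)\big)^{1/4}\Big)=-\frac{\lambda\sigma_0^4}{\pi},
\end{equation}
provided that $\sigma$ is bounded, $\phi(\eps)\uparrow\infty$, and $\phi(\eps)=O(|\log\eps|)$.\footnote{The preprint version of \cite{KKM} has $2\lambda/\pi$ in place of $\lambda/\pi$. That is the value for the operator $\frac12\partial_y^2$. We compute the value for \eqref{u} in Lemma \ref{lem:Lambda}.}

The later bounds of Hu and Lee \cite{HL} cover other boundary conditions and space-time increments. They too assume that $\phi(\eps)=O(|\log\eps|)$, and their constants do not match. Over fixed time intervals, Athreya, Joseph, and Mueller \cite{AJM} and Foondun, Joseph, and Kim \cite{FJK} estimate space-time norms of $u$, again up to constants in the exponent. For linear equations see \cite{HL2,LX}, and for Chung-type laws of nonlinear equations see \cite{Chen,QTWX}.

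Our first result removes the growth condition on $\phi$.

\begin{theorem}\label{th:short}
Let $\phi(\eps)\to\infty$ as $\eps\downarrow0$. Then \eqref{short} holds in each of these cases:
\begin{enumerate}
\item[(a)] $\sigma$ is bounded and $\sigma_0\neq0$, with no restriction on $\phi$;
\item[(b)] $\phi(\eps)=o(\eps^{-1/2}|\log\eps|^{3/2})$, with no restriction on $\sigma$.
\end{enumerate}
\end{theorem}

Neither hypothesis in (a) can be dropped. If $\sigma\equiv0$ and $u_0(y)=|y-x|$, then the probability in \eqref{short} vanishes once $\eps\phi(\eps)$ is large. For boundedness, see Corollary \ref{cor}.

Theorem \ref{th:short} suggests that, for every fixed $T>0$,
\begin{equation}\label{fixed}
\lim_{r\downarrow0}r^4\log\Pi(T,r)=-\frac{\lambda\sigma_0^4}{\pi}\,T.
\end{equation}
This is so when a zero of $\sigma$ confines the solution to a half-line.

\begin{theorem}\label{th:PAM}
Suppose that $\sigma_0\ne0$, and that $\sigma(b)=0$ for some $b\le\min u_0$ or some $b\ge\max u_0$. Whether or not $\sigma$ is bounded, \eqref{fixed} holds for every $T>0$, and \eqref{short} holds for every $\phi\to\infty$.
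\end{theorem}

This covers the parabolic Anderson model, where $\sigma(z)=z$ and $u_0>0$. Consequently, the Hopf--Cole solution $\log u$ of the periodic KPZ equation satisfies
\[
\lim_{r\downarrow0}r^4\log\P\Big\{\sup_{t\in[0,T]}|\log u(t\,,x)-\log u_0(x)|\le r\Big\}=-\frac{\lambda T}{\pi}.
\]
Optimal bounds of this kind, for the open KPZ equation, are asked for in \cite{HL}.

In general \eqref{fixed} is false. Informally, the reason is this. Fluctuations of $u(\cdot\,,x)$ of size $r$ come from the noise within distance of order $r^2$ from $x$. A forcing of size $r^{-2}$ has a cost of order $r^{-4}$, which is the order of the small-ball cost, and it can give $u$ a slope $ar^{-2}$ at $x$. The noise coefficient at $x+r^2y$ is then about $\sigma(u_0(x)+ay)$, which may be smaller than $\sigma_0$.

To state the result, let $G_t(y)=(4\pi t)^{-1/2}\e^{-y^2/(4t)}$. For bounded Borel $g:\R\to\R$ and $\rho>0$, and with $W$ a white noise over $\R_+\times\R$, define
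\begin{gather*}
X_g(t)=\int_{(0,t)\times\R}G_{t-s}(y)g(y)\,W(\d s\,\d y),\\
\Lambda(g\,,\rho)=-\lim_{L\to\infty}L^{-1}\log\P\{\|X_g\|_{C[0,L]}\le\rho\}.
\end{gather*}
Put $\Lambda_\sigma(a)=\Lambda(g_a\,,1)$, where $g_a(y)=\sigma(u_0(x)+ay)$. By Lemma \ref{lem:Lambda}, $\Lambda_\sigma(0)=\lambda\sigma_0^4/\pi$, and $\Lambda_\sigma$ is bounded and continuous if $\sigma$ is bounded. Let $\cV$ be the space of all $v\in L^2(0\,,T;H^2(\T))\cap H^1(0\,,T;L^2(\T))$ such that $v(0\,,\cdot)=0$ and $v(\cdot\,,x)=0$. Its elements are continuous functions.

\begin{theorem}\label{th:var}
Suppose that $\sigma$ has no zeros, and that $|\sigma(z)|\to\sigma_\pm\in(0\,,\infty)$ as $z\to\pm\infty$. Then, for every $T>0$,
\[
-\lim_{r\downarrow0}r^4\log\Pi(T,r)=\cJ(T):=\inf_{v\in\cV}\Big\{\cI(v)+\int_0^T\Lambda_\sigma\big(\partial_yv(t\,,x)\big)\,\d t\Big\},
\]
where
\[
\cI(v)=\frac12\int_0^T\!\!\int_\T(\partial_tv-\partial_y^2v)^2\Big(\frac{\1_{\{v>0\}}}{\sigma_+^2}+\frac{\1_{\{v<0\}}}{\sigma_-^2}\Big)\,\d y\,\d t.
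\]
\end{theorem}

The choice $v=0$ gives the constant in \eqref{fixed}, and other choices can do better. Thus the small-ball constant can depend on the behavior of $\sigma$ at infinity, although $u(\cdot\,,x)$ hardly moves.

\begin{corollary}\label{cor}
Let $u_0\equiv0$ and $T>0$. Each of the following occurs for some Lipschitz function $\sigma$ with $\inf\sigma>0$.
\begin{enumerate}
\item[(1)] Theorem \ref{th:var} applies, and $\cJ(T)<\lambda\sigma_0^4T/\pi$.
\item[(2)] $\sigma$ is bounded, and $r^4\log\Pi(T,r)$ has no limit as $r\downarrow0$.
\item[(3)] $\sigma$ is unbounded, and \eqref{short} fails for some $\phi\to\infty$.
\end{enumerate}
\end{corollary}

Two questions are not settled here.

\begin{OP}
Is the threshold in Theorem \ref{th:short}(b) optimal? Corollary \ref{cor}(3) shows only that some restriction is needed.
\end{OP}

\begin{OP}
What replaces $\cJ(T)$ when $|\sigma(z)|\to\infty$ and $\sigma$ has no zeros?
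\end{OP}

From now on we assume, without loss of generality, that $x=0$ and $u_0(0)=0$. Limits are taken along families of pairs $(\eps\,,r)$ such that
\[
\eps\le T\quad\text{and}\quad N:=\eps/r^4\to\infty.
\]
Hence $r\to0$. In \eqref{short} we have $N=\phi(\eps)$, and in \eqref{fixed} we have $\eps=T$. Constants may depend on $\sigma$, $u_0$, and $T$, but never on $(\eps\,,r)$. We write $\|\cdot\|_m$ for the $L^m(\Omega)$-norm and $\{\F_t\}$ for the filtration of the noise. The heat kernel on $\T$ is $p_t(y)=\sum_{i\in\Z}G_t(y+2i)$. It satisfies $p_t(y)\lesssim G_t(y)$ for $|y|\le1$ and $t\le T$.

Section \ref{sec:lin} studies $\Lambda$. Sections \ref{sec:up} and \ref{sec:low} prove the upper and lower bounds of the three theorems, and Section \ref{sec:cor} proves Corollary \ref{cor}. We follow \cite{AJM} in using time blocks of length comparable to $r^4$, together with Girsanov's theorem and the Gaussian correlation inequality. The proof in \cite{KKM} bounds the linearization error uniformly. Our upper bounds need it to be small only on most blocks, and our lower bounds cancel it by a control of small energy.

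\section{The linear case}\label{sec:lin}

We use four known facts. Let $X$ be a continuous centered Gaussian process on a compact set $I\subset\R$, and let $A,A'\subset C(I)$ be closed, convex, and symmetric.
\begin{itemize}
\item (Anderson \cite{And}.) $\P\{X+f\in A\}\le\P\{X\in A\}$ for all $f\in C(I)$.
\item (Royen \cite{Roy}.) $\P\{X\in A\cap A'\}\ge\P\{X\in A\}\P\{X\in A'\}$.
\item (Borell \cite{Bor}.) $\rho\mapsto\log\P\{\|X\|_{C(I)}\le\rho\}$ is concave.
\item (Talagrand \cite[Lemma 2.2]{Tal}.) Suppose that $X$ vanishes at a point of $I$, and that $\|X(t)-X(s)\|_2\le|\beta(t)-\beta(s)|^H$, where $H\in(0\,,1]$ and $\beta$ is monotone with total variation $D$. Then, for all $\rho>0$,
\begin{equation}\label{Tal}
\P\{\|X\|_{C(I)}\le\rho\}\ge\exp\{-C_H(1+D\rho^{-1/H})\}.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:Lambda}
Let $g$, $g'$, and $g^1,g^2,\ldots$ be bounded Borel functions.
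\begin{enumerate}
\item[(1)] $\Lambda(g\,,\rho)$ exists, and $\P\{\|X_g\|_{C[0,L]}\le\rho\}\ge\e^{-L\Lambda(g,\rho)}$ for all $L>0$.
\item[(2)] If $|g|\le|g'|$, then $\Lambda(g\,,\rho)\le\Lambda(g',\rho)$.
\item[(3)] If $g\equiv c$, then $\Lambda(g\,,\rho)=\lambda c^4/(\pi\rho^4)$.
\item[(4)] $\Lambda(g\,,\cdot)$ is finite and continuous. If $g^i\to g$ boundedly and a.e., then $\Lambda(g^i,\rho)\to\Lambda(g\,,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\F_L$, the process $X_g(L+\cdot)$ is a translate of a copy of $X_g$. By Anderson's inequality, $L\mapsto-\log\P\{\|X_g\|_{C[0,L]}\le\rho\}$ is therefore superadditive, which proves (1). In (2), $X_{g'}$ has the law of $X_g$ plus an independent process, so Anderson's inequality applies again.

For (3) we argue as in \cite{KKM}, with the decomposition of Lei and Nualart \cite{LN}. By scaling we may take $c=1$. Extend $W$ to negative times, and let
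\[
Y(t)=\int_{(-\infty,0)\times\R}[G_{t-s}(y)-G_{-s}(y)]\,W(\d s\,\d y).
\]
The variances of $X_1(t)$ and $Y(t)$ are $\sqrt{t/(2\pi)}$ and $\sqrt{t/\pi}-\sqrt{t/(2\pi)}$. The two processes are independent and their sum has stationary increments, so the sum has the law of $\pi^{-1/4}F$. Thus, with norms in $C[0\,,L]$,
\[
\P\{\|F\|\le\pi^{1/4}\rho\}\le\P\{\|X_1\|\le\rho\}\le\frac{\P\{\|F\|\le\pi^{1/4}(\rho+\eta)\}}{\P\{\|Y\|\le\eta\}}.
\]
Since $\|Y'(t)\|_2\propto t^{-3/4}$, \eqref{Tal} shows that the denominator is $\exp\{-O(L^{1/4})\}$. Now use \eqref{lambda} and scaling, and let $\eta\downarrow0$.

In (4), $\Lambda(g\,,\cdot)$ is finite by (2) and (3). It is convex by Borell's theorem, hence continuous. Royen's inequality yields
\begin{equation}\label{sub}
\Lambda(g+g',\rho+\eta)\le\Lambda(g\,,\rho)+\Lambda(g',\eta).
\end{equation}
So it suffices to prove that $\Lambda(g^i-g\,,\eta)\to0$ for every $\eta>0$. By the Cauchy--Schwarz inequality and the bounds $\|G_t\|_{L^4}^2\propto t^{-3/4}$ and $\|\partial_tG_t\|_{L^4}^2\propto t^{-11/4}$,
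\[
\|X_{g'}(t)-X_{g'}(s)\|_2\lesssim\|g'\|_{L^4(\R)}|t-s|^{1/8}.
\]
If instead $g'$ vanishes on $[-R\,,R]$, then the left side is $\lesssim\|g'\|_{L^\infty}R^{-3/2}|t-s|$. Split $g^i-g$ at $|y|=R$, apply \eqref{sub} and \eqref{Tal}, and let $i\to\infty$ and then $R\to\infty$.
\end{proof}

We also need a finite-dimensional approximation. Let $D_j=2^{-j}\Z\cap(0\,,2^j]$ and
\[
\Lambda^j(a)=-2^{-j}\log\P\Big\{\max_{t\in D_j}|X_{g_a}(t)|\le1+1/j\Big\}.
\]
When $\sigma$ is unbounded we use only $a=0$.

\begin{lemma}\label{lem:j}
$\Lambda^j$ is lower semicontinuous, $0\le\Lambda^j\le\Lambda_\sigma$, and $\Lambda^j\to\Lambda_\sigma$ pointwise.
\end{lemma}

\begin{proof}
The first claim is the portmanteau theorem, and the second follows from Lemma \ref{lem:Lambda}(1). For $i\le j$, apply Anderson's inequality on $2^{j-i}$ consecutive intervals to obtain
\[
\Lambda^j(a)\ge-2^{-i}\log\P\Big\{\max_{t\in D_j\cap(0,2^i]}|X_{g_a}(t)|\le1+1/j\Big\}.
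\]
Let $j\to\infty$ and then $i\to\infty$.
\end{proof}

\section{Linearization, and the upper bounds}\label{sec:up}

For a kernel $K$ and a predictable field $\Phi$, write
\[
(K\circledast\Phi)(t\,,y)=\int_{(0,t)\times\T}K_{t-s}(y\,,z)\Phi(s\,,z)\,W(\d s\,\d z).
\]
Thus $u=p_t*u_0+p\circledast\sigma(u)$. Call $K$ \emph{admissible} if, uniformly in $t\in(0\,,T]$ and $y\in\T$,
\[
\|K_t(y\,,\cdot)\|_{L^2}+\sqrt t\,\|\partial_yK_t(y\,,\cdot)\|_{L^2}+t\,\|\partial_tK_t(y\,,\cdot)\|_{L^2}\lesssim t^{-1/4}.
\]
The heat kernel is admissible. We recall some standard estimates \cite{Kh,Walsh}. The Burkholder--Davis--Gundy (BDG) inequality states that $\|\int\Phi\,\d W\|_m^2\le4m\iint\|\Phi\|_m^2$ for $m\ge2$. If $K$ is admissible, $Y=K\circledast\Phi$, and $\sup\|\Phi(s\,,z)\|_m\le M$, then it gives
\begin{equation}\label{incr}
\|Y(t\,,y)-Y(t',y')\|_m\lesssim M\sqrt m\,\big(|t-t'|^{1/4}+|y-y'|^{1/2}\big).
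\end{equation}
Let $[Y]$ be the H\"older seminorm with exponents $1/8$ in time and $1/4$ in space. By Kolmogorov's continuity theorem, \eqref{incr} implies that, uniformly in $m\ge24$ and over boxes $\mathcal B$ of size $\tau\times\sqrt\tau$,
\begin{equation}\label{Kol}
\big\|[Y]\big\|_m\lesssim M\sqrt m,\qquad\big\|\operatorname{osc}_{\mathcal B}Y\big\|_m\lesssim M\sqrt m\,\tau^{1/4}.
\end{equation}

\subsection{Blocks}

Fix $j$. Constants in this section may depend on it. Set
\begin{equation}\label{blocks}
L=2^j,\quad\tau=Lr^4,\quad J_k=[k\tau\,,(k+1)\tau],\quad n=\lfloor\eps/\tau\rfloor.
\end{equation}
Let $B$ and $B_k$ be the events that $|u(\cdot\,,0)|\le r$ on $[0\,,\eps]$ and on $J_k$, respectively. Fix a non-random step function $a$ on $[0\,,T]$ and a bounded non-random function $\psi$ on $[0\,,T]\times\T$. Put $a_k=a(k\tau)$ and $\bar\Lambda=\sup\Lambda_\sigma$. If $\sigma$ is unbounded, we take $a=0$, $\psi=0$, and $\bar\Lambda=\Lambda_\sigma(0)$. Define $\tilde\P=Z\cdot\P$, where
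\begin{equation}\label{Z}
\log Z=r^{-2}\int_{(0,T)\times\T}\psi\sigma(u)\,\d W-\tfrac12r^{-4}\iint\psi^2\sigma(u)^2.
\end{equation}
For $k<n$ and $k\tau\le s<(k+1)\tau$, let
\[
\omega(s\,,y)=\sum_{t\in k\tau+r^4D_j,\ t>s}p_{t-s}(y)^2,
\]
and let $\omega=0$ for $s\ge n\tau$. Then
\begin{equation}\label{omega}
\int_{J_k}\!\int_\T\omega\lesssim r^2,\qquad\int_\T\omega(s\,,y)|y|^i\,\d y\lesssim r^{2i-2}\quad(1\le i\le4).
\end{equation}
We measure the linearization error on $J_k$ by
\[
e_k=r^{-2}\int_{J_k}\!\int_\T\omega(s\,,y)\,\big|\sigma(u(s\,,y))-\sigma(a_ky/r^2)\big|^2\,\d y\,\d s.
\]

\begin{lemma}\label{lem:block}
There is $\delta>0$, depending only on $j$ and $\bar\Lambda$, such that for all small $r$, all $k<n$, and all $\eta>0$,
\begin{gather}
\tilde\P\big(B_k\,,\,e_k\le\delta\mid\F_{k\tau}\big)\le2\e^{-L\Lambda^j(a_k)},\label{one}\\
\tilde\P\Big(B\,,\,\sum_{k<n}e_k\le\eta\delta n\Big)\le\exp\Big\{-L\sum_{k<n}\Lambda^j(a_k)+\Big(\eta\bar\Lambda+\frac2L\Big)N\Big\}.\label{many}
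\end{gather}
\end{lemma}

\begin{proof}
Under $\tilde\P$, $u$ solves \eqref{u} with a white noise $\tilde W$ and an added drift $r^{-2}\psi\sigma(u)^2$. For $t\in k\tau+r^4D_j$, the mild formulation from time $k\tau$ shows that $u(t\,,0)$ is the sum of an $\F_{k\tau}$-measurable term, a drift term of size $O(r^2)$, and
\begin{gather*}
\xi(t)=\int_{(k\tau,t)\times\T}p_{t-s}(y)\,\sigma(a_ky/r^2)\,\d\tilde W,\\
\xi'(t)=\int_{(k\tau,t)\times\T}p_{t-s}(y)\big[\sigma(u(s\,,y))-\sigma(a_ky/r^2)\big]\,\d\tilde W.
\end{gather*}
The quadratic variation of the integral $\xi'(t)$ is at most $r^2e_k$. Stop it when that variation reaches $r^2\delta$, and use Chebyshev's inequality. This gives
\[
\tilde\P\big(\max_t|\xi'(t)|>r/(2j)\,,\,e_k\le\delta\mid\F_{k\tau}\big)\le4j^2|D_j|\delta.
\]
Choose $\delta$ so that the right side equals $\frac12\e^{-L\bar\Lambda}$. The Gaussian vector $\xi/r$ is independent of $\F_{k\tau}$. By scaling, it converges in law to the restriction of $X_{g_{a_k}}$ to $D_j$, and $a_k$ takes finitely many values. Hence $\tilde\P\{\max|\xi|\le(1+1/j)r\}\le\frac32\e^{-L\Lambda^j(a_k)}$ for small $r$. Anderson's inequality now yields \eqref{one}.

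On the event in \eqref{many}, at most $\eta n$ blocks have $e_k>\delta$. There are at most $2^n$ choices for the set of these blocks. For each choice, apply \eqref{one} successively to the other blocks. Since $4^n\le\e^{2N/L}$, this proves \eqref{many}.
\end{proof}

Next we bound the total error. For $M\ge1$ and $\kappa\in(0\,,1)$, let
\[
\Omega_M=\{|\sigma(u)|\le M\text{ on }[0\,,\eps]\times\T\},\qquad
a^\kappa(s)=r^2\,\frac{u(s\,,\kappa)-u(s\,,0)}{\kappa}.
\]

\begin{lemma}\label{lem:error}
There is $C>0$, not depending on $a$, $\kappa$, or $\alpha$, with the following property. Fix $\alpha>0$, and let $M$ vary so that $Mr\to0$. Then, eventually,
\begin{gather}
\P\Big(B\cap\Omega_M\,,\,\sum_{k<n}e_k>\alpha N\Big)\le\exp\Big\{-\frac{\alpha N}{CM^2\sqrt\eps}\Big\}\quad\text{if }a=0,\label{err1}\\
\P\Big(B\cap\Omega_M\,,\,\sum_{k<n}e_k>\alpha N+\frac C{r^4}\int_0^\eps|a-a^\kappa|^2\Big)\le\exp\Big\{-\frac{\alpha N}{CM^2\kappa}\Big\}.\label{err2}
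\end{gather}
\end{lemma}

\begin{proof}
We begin with \eqref{err2}, and assume that $r^2\le\kappa$. Let $\Phi$ be $\sigma(u)$ truncated at $\pm M$, and let $\Xi=K\circledast\Phi$, where
\[
K_t(y\,,z)=p_t(y-z)-p_t(z)-\frac y\kappa\big[p_t(\kappa-z)-p_t(z)\big].
\]
Since $p_t*u_0$ is Lipschitz uniformly in $t$, on $B\cap\Omega_M$ we have
\[
u(s\,,y)-a_ky/r^2=\Xi(s\,,y)+O(|y|+r)+(a^\kappa(s)-a_k)\,y/r^2.
\]
Also, $a(s)=a_k$ on $J_k$ for all but a bounded number of $k$. Let $\mathcal H$ be the $L^2$-space of the measure $\omega(s\,,y)\,\d s\,\d y$. By \eqref{omega} and the Lipschitz continuity of $\sigma$,
\begin{equation}\label{sume}
\sum_{k<n}e_k\lesssim r^{-2}\|\Xi\|_{\mathcal H}^2+r^{-4}\int_0^\eps|a-a^\kappa|^2+o(N).
\end{equation}

Define $\cK:L^2([0\,,\eps]\times\T)\to\mathcal H$ by $\cK f(t\,,y)=\int_0^t\int_\T K_{t-s}(y\,,z)f(s\,,z)\,\d z\,\d s$. The mean value theorem gives
\[
\|K_t(y\,,\cdot)\|_{L^2}\lesssim|y|\min\{t^{-3/4},(\kappa+|y|)t^{-5/4}\}.
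\]
Therefore \eqref{omega}, followed by Young's inequality in the time variable, yields
\[
\|\cK\|\lesssim r\int_0^\eps\min\{t^{-3/4},\kappa t^{-5/4}\}\,\d t\lesssim r\sqrt\kappa.
\]
Moreover $\int_0^T\|K_t(y\,,\cdot)\|_{L^2}^2\,\d t\lesssim|y|+y^2/\kappa$, so that $\|\cK\|_{\rm HS}^2\lesssim\eps$.

We now use the Gaussian averaging argument of Hsu, Kakade, and Zhang \cite{HKZ}. For $f\in\mathcal H$ we have $\langle f,\Xi\rangle=\int(\cK^*f)\Phi\,\d W$. Hence $\E\e^{\langle f,\Xi\rangle}\le\exp(M^2\|\cK^*f\|^2/2)$. Let $\nu\ge\|\cK\|^2$, and let $\nu_i$ be the eigenvalues of $\cK\cK^*$. Average over $f$ with independent centered normal coordinates, of variance $1/(2M^2\nu)$, along finitely many eigenvectors. Then let the number of eigenvectors increase. We obtain
\[
\E\exp\Big(\frac{\|\Xi\|_{\mathcal H}^2}{4M^2\nu}\Big)\le\prod_i\Big(1-\frac{\nu_i}{2\nu}\Big)^{-1/2}\le\exp\Big(\frac{\|\cK\|_{\rm HS}^2}{2\nu}\Big).
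\]
Take $\nu$ to be a constant multiple of $r^2\kappa$. Because $M^2\eps=o(r^2N)$, Chebyshev's inequality and \eqref{sume} imply \eqref{err2}.

For \eqref{err1}, use $K_t(y\,,z)=p_t(y-z)-p_t(z)$ instead. Then \eqref{sume} holds without its middle term, $\|\cK\|_{\rm HS}^2\lesssim\eps$, and $\|\cK\|\lesssim r\int_0^\eps t^{-3/4}\,\d t\lesssim r\eps^{1/4}$. Conclude in the same way.
\end{proof}

\subsection{The upper bound in Theorem \ref{th:short}}

Take $a=0$ and $\psi=0$. In case (a) let $M=1\vee\sup|\sigma|$, and in case (b) let $M=\eps^{-1/8}$. In both cases $Mr\to0$ and $M^2\sqrt\eps\to0$. We claim that
\begin{equation}\label{OmegaM}
N^{-1}\log\P(\Omega_M^c)\to-\infty.
\end{equation}
This is trivial in case (a). In case (b), the BDG inequality and Gronwall's lemma give $\|u(t\,,y)\|_m\lesssim\exp(Cm^2\eps)$ for all $t\le\eps$ and $m\ge2$. Cover $[0\,,\eps]\times\T$ by $O(\eps^{-1/2})$ boxes $\mathcal B$ of size $\eps\times\sqrt\eps$. By \eqref{Kol},
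\[
\big\|\sup\nolimits_{\mathcal B}|\sigma(u)|\big\|_m\lesssim1+\sqrt m\,\eps^{1/4}\e^{Cm^2\eps}.
\]
Take $m=c(|\log\eps|/\eps)^{1/2}$ with $c$ small, so that this norm is eventually at most $\eps^{-1/16}$. Then $\P(\Omega_M^c)\lesssim\eps^{-1/2}\eps^{m/16}$, and \eqref{OmegaM} follows from the assumption on $\phi$.

Now combine \eqref{many}, \eqref{OmegaM}, and \eqref{err1} with $\alpha=\eta\delta/(2L)$:
\[
\limsup N^{-1}\log\Pi(\eps\,,r)\le-\Lambda^j(0)+\eta\bar\Lambda+2^{1-j}.
\]
Let $\eta\downarrow0$ and $j\to\infty$.\qed

\subsection{The upper bound in Theorem \ref{th:PAM}}

By symmetry we may assume that $b\le\min u_0$, and then $b<0$. The comparison principle \cite{Mue,Shi} gives $\bar u:=u-b\ge0$, and hence $|\sigma(u)|\lesssim\bar u$. We again take $a=0$ and $\psi=0$.

\begin{lemma}\label{lem:pos}
Fix $\eta\in(0\,,1/4)$. For every sufficiently large integer $n_1$,
\[
\lim_{r\downarrow0}\P\big(B_0\cap\dots\cap B_{n_1-1}\,,\ e_k>\delta\text{ for some }k\in[\eta n_1\,,(1-\eta)n_1-1]\big)=0,
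\]
uniformly over all continuous initial profiles $u(0)\ge b$.
\end{lemma}

\begin{proof}
Let $\mu(t\,,y)=(p_t*\bar u(0))(y)$. We may assume that $\mu>0$ for $t>0$. The inequality $G_{t-s}(y-z)G_s(z-z')\le G_{s(t-s)/t}(0)G_t(y-z')$ shows that
\[
p_{t-s}(y-z)\mu(s\,,z)\lesssim[s\wedge(t-s)]^{-1/2}\mu(t\,,y).
\]
The left side has $\d z$-integral $\mu(t\,,y)$. Therefore
\[
\int_0^t\!\!\int_\T p_{t-s}(y-z)^2\mu(s\,,z)^2\,\d z\,\d s\lesssim\sqrt t\,\mu(t\,,y)^2.
\]
By induction along the Picard iteration, $\E\bar u^2\le2\mu^2$ up to a time that depends only on $\sigma$. Up to that time, we thus have
\begin{equation}\label{rel}
\|\bar u(t\,,y)-\mu(t\,,y)\|_2\lesssim t^{1/4}\mu(t\,,y).
\end{equation}

Suppose first that $|\mu(t\,,0)+b|>\sqrt r$ for some $t\le n_1\tau$. Then $|u(t\,,0)|\le r$ forces $|\bar u(t\,,0)-\mu(t\,,0)|\gtrsim\sqrt r\,\mu(t\,,0)$. By \eqref{rel}, this has probability $O(r)$.

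Suppose instead that $|\mu(t\,,0)+b|\le\sqrt r$ for all $t\le n_1\tau$. There is $C=C(\eta)$ such that $|\partial_yG_s(y-z)|\le Cs^{-1/2}\e^{Cy^2/s}G_{(1+\eta)s}(z)$. Integrate this against the nonnegative periodic function $\bar u(0)$. For $s\le(1-\eta)n_1\tau$ it follows that
\[
|\mu(s\,,y)+b|\le\sqrt r+C'|y|s^{-1/2}\e^{Cy^2/s}.
\]
For $k$ in the stated range and $s\in J_k$, we have $s\ge\eta n_1\tau$. If $n_1$ is large, the Gaussian decay of $\omega$ therefore absorbs the exponential factor, and
\[
r^{-2}\int_{J_k}\!\int_\T\omega\,(\mu+b)^2\le C''(r+1/n_1),
\]
where $C''$ does not depend on $n_1$. Together with \eqref{rel}, this also shows that $r^{-2}\int_{J_k}\!\int_\T\omega\,(\bar u-\mu)^2$ has mean $O(r^2)$ for fixed $n_1$. Since $|\sigma(u)-\sigma_0|\lesssim|\mu+b|+|\bar u-\mu|$, the lemma follows.
\end{proof}

Take $j$ so large that $2\e^{-L\Lambda^j(0)}<1$, and divide the blocks into groups of $n_1$ consecutive ones. By the Markov property, Lemma \ref{lem:pos}, and \eqref{one}, the conditional probability that $|u(\cdot\,,0)|\le r$ throughout a group, given the past, is at most
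\[
\big(2\e^{-L\Lambda^j(0)}\big)^{(1-2\eta)n_1-2}+o(1).
\]
There are $\lfloor n/n_1\rfloor$ groups. Hence
\[
\limsup N^{-1}\log\Pi(\eps\,,r)\le-(1-2\eta-2/n_1)\big(\Lambda^j(0)-L^{-1}\log2\big).
\]
Let $n_1\to\infty$, $\eta\downarrow0$, and $j\to\infty$.\qed

\subsection{The upper bound in Theorem \ref{th:var}}

Here $\eps=T$ and $M=1\vee\sup|\sigma|$. We use twice the following standard property of weak derivatives: for $v\in\cV$,
\begin{equation}\label{level}
\partial_tv-\partial_y^2v=0\quad\text{a.e.\ on }\{v=0\}.
\end{equation}
By \eqref{Kol}, $[u]$ has Gaussian tails. So $r^2u$ is exponentially tight in $C([0\,,T]\times\T)$ at speed $r^{-4}$; compare \cite{Sow}. It is thus enough to prove, for every continuous $v$, that
\begin{equation}\label{local}
\lim_{\gamma\downarrow0}\limsup_{r\downarrow0}r^4\log\P(B^\gamma)\le-\cJ(T),\qquad B^\gamma=B\cap\{\sup|r^2u-v|\le\gamma\}.
\end{equation}
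We may assume that $v(\cdot\,,0)=0$, since otherwise $B^\gamma$ is empty for small $\gamma$ and $r$.

Let $\sigma_v=\sigma_\pm$ on $\{\pm v>0\}$ and $\sigma_v=M$ on $\{v=0\}$. For smooth $\psi$ with $\psi(T,\cdot)=0$, put
\[
\cI_\psi=-\iint v\,(\partial_t\psi+\partial_y^2\psi)-\frac12\iint\psi^2\sigma_v^2.
\]
The weak form of \eqref{u} reads
\[
\int\psi\sigma(u)\,\d W=-\iint u\,(\partial_t\psi+\partial_y^2\psi)-\int u_0\,\psi(0\,,\cdot).
\]
On $B^\gamma$ we have $\pm u\ge\gamma r^{-2}$ wherever $\pm v>2\gamma$. Hence the density \eqref{Z} satisfies
\begin{equation}\label{tilt}
r^4\log Z\ge\cI_\psi-o(1)\quad\text{on }B^\gamma,
\end{equation}
where $o(1)$ is non-random and vanishes as $r\downarrow0$ and then $\gamma\downarrow0$. This proves \eqref{local} if $\sup_\psi\cI_\psi=\infty$. Otherwise, the Riesz representation theorem shows that $v$ is a weak solution of the heat equation, with zero initial value and a source in $L^2$. Then $v\in\cV$, and $\sup_\psi\cI_\psi=\cI(v)$ by \eqref{level}.

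Let $a_v=\partial_yv(\cdot\,,0)$, and note that $v(\cdot\,,\kappa)/\kappa\to a_v$ in $L^2(0\,,T)$ as $\kappa\downarrow0$. Fix $\psi$, $j$, and $\eta$, and put $\alpha=\eta\delta/(4L)$. Choose $\kappa$ so small that the right side of \eqref{err2} is at most $\exp\{-(\cJ(T)+1)r^{-4}\}$. By Lemma \ref{lem:j} and Fatou's lemma, there are step functions $a$, arbitrarily close to $a_v$ in $L^2$, such that
\[
\int_0^T\Lambda^j(a)\ge\int_0^T\Lambda^j(a_v)-\eta.
\]
The constant $C$ in \eqref{err2} does not depend on $\kappa$ or $a$. So we can choose $\kappa$ and $a$ such that, in addition, $C\int_0^T|a-a^\kappa|^2\le\alpha T$ on $B^\gamma$ for all small $\gamma$. On $B^\gamma$, and off the event in \eqref{err2}, we then have $\sum e_k\le2\alpha N\le\eta\delta n$. By \eqref{tilt} and \eqref{many}, the left side of \eqref{local} is at most the larger of $-\cJ(T)-1$ and
\[
-\cI_\psi-\int_0^T\Lambda^j(a_v)+\eta+(\eta\bar\Lambda+2^{1-j})T.
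\]
Let $\eta\downarrow0$ and $j\to\infty$, and optimize over $\psi$. This proves \eqref{local}.\qed

\section{The lower bounds}\label{sec:low}

\begin{proposition}\label{pr:low}
\begin{enumerate}
\item[(A)] If $\sigma_0\ne0$, then $\liminf N^{-1}\log\Pi(\eps\,,r)\ge-\lambda\sigma_0^4/\pi$.
\item[(B)] Under the hypotheses of Theorem \ref{th:var}, every smooth $v\in\cV$ satisfies
\[
\liminf_{r\downarrow0}r^4\log\Pi(T,r)\ge-\cI(v)-\int_0^T\Lambda_\sigma(\partial_yv(t\,,0))\,\d t.
\]
\end{enumerate}
\end{proposition}

We first explain how this completes the proofs of the theorems.

\begin{proof}[Proof of Theorems \ref{th:short}, \ref{th:PAM}, and \ref{th:var}]
The upper bounds are in Section \ref{sec:up}. Part (A) gives the lower bounds in Theorems \ref{th:short} and \ref{th:PAM} when $\sigma_0\neq0$. If $\sigma_0=0$, then the linearization estimate \cite[Corollary 3.2]{KKM} says that $\sup_{t\le\eps}|u(t\,,0)-(p_t*u_0)(0)|=O(\sqrt\eps\,|\log\eps|)$ a.s. Also $(p_t*u_0)(0)=O(\sqrt t)$. In Theorem \ref{th:short}(b) both terms are $o(r)$, so $\Pi(\eps\,,r)\to1$.

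For Theorem \ref{th:var}, it remains to approximate $v\in\cV$ by smooth elements of $\cV$. Extend $v$ by zero to negative times, and mollify in time with a kernel supported in $(0\,,\infty)$. Then mollify in space, and subtract the value at $y=0$. This gives smooth $v_i\in\cV$ that converge to $v$ in $L^2H^2\cap H^1L^2$, and so uniformly. Dominated convergence and \eqref{level} show that $\cI(v_i)\to\cI(v)$. The second term of the functional converges because $\Lambda_\sigma$ is bounded and continuous.
\end{proof}

We prove the two parts of Proposition \ref{pr:low} together. In case (A), put $v=0$ and $\cI(v)=0$. Choose $z_0>0$ and a Lipschitz function $\tilde\sigma$ that equals $\sigma$ on $[-z_0\,,z_0]$, with $|\tilde\sigma|$ bounded above and away from zero. In case (B), put $\tilde\sigma=\sigma$. Let $f=\partial_tv-\partial_y^2v$.

Fix $\eta\in(0\,,1/8)$ and a large $L$, and define $\tau$, $J_k$, and $n$ as in \eqref{blocks}. Set
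\[
a_k=\partial_yv(k\tau\,,0),\qquad w=L^{1/6}r^2,\qquad S=[-w\,,w].
\]
Note that $w\le\sqrt\tau/2$. Constants may now depend on $\eta$ and $v$, but only those written $C_L$ may depend on $L$. All estimates are claimed for $N$ large enough, depending on $L$.

\subsection{A controlled equation}

Let $\theta:\R\to[0\,,1]$ be smooth, equal to $1$ on $[-1\,,1]$, and supported in $[-2\,,2]$. Put $\zeta(y)=\theta(4y/w)$. Let $q$ be the heat kernel of $\T$ killed at $0$. The method of images shows that $q$ satisfies the admissibility bounds for $y\neq0$, and that
\begin{equation}\label{q}
|\partial_yq_t(y\,,z)|\lesssim t^{-1}\e^{-\operatorname{dist}(y,z)^2/(Ct)},\qquad q_t(0\,,z)=0.
\end{equation}
Define
\begin{align*}
\Gamma^1_t(y\,,z)&=G_t(y-z)\,\theta(t/\tau)\,\theta(y/\sqrt\tau)\,\1_S(z),\\
\Gamma^2_t(y\,,z)&=(1-\zeta(y))\,q_t(y\,,z)\,\1_{S^c}(z),\\
U^0(t\,,y)&=(1-\zeta(y))\int_\T q_t(y\,,z)u_0(z)\,\d z+\zeta(y)\theta(t/\tau)(p_t*u_0)(y).
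\end{align*}
Thus the noise in $S$ acts only locally and for a short time, and the remaining noise is not felt at $y=0$. Both kernels are admissible, uniformly in $r$. For $\Gamma^2$ this uses \eqref{q} to bound $\zeta'q$. Both heat flows of $u_0$ are uniformly Lipschitz in space, and $u_0(0)=0$. Hence $|U^0(t\,,y)|\lesssim|y|+\sqrt\tau$.

For $t>0$, let $c^0$, $c^1$, and $c^2$ be the results of applying $\partial_t-\partial_y^2$ to $U^0$, $\Gamma^1$, and $\Gamma^2$. Every term in these functions contains a derivative of a cutoff. In particular $c^2=(2\zeta'\partial_yq+\zeta''q)\1_{S^c}(z)$. Therefore
\begin{equation}\label{c}
\begin{split}
|c^0(t\,,y)|&\le C_Lr^{-2}\,\1_S(y),\\
|c^1_t(y\,,z)|&\lesssim\tau^{-3/2}\,\1_{\{t\le2\tau,\ |y|\le2\sqrt\tau\}}\1_S(z),\\
|c^2_t(y\,,z)|&\lesssim w^{-1}t^{-1}\e^{-z^2/(Ct)}\,\1_S(y)\1_{S^c}(z).
\end{split}
\end{equation}

Picard iteration gives a unique continuous adapted solution of
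\[
U=r^{-2}v+U^0+U^1+U^2,\qquad U^1=\Gamma^1\circledast\tilde\sigma(U),\qquad U^2=\Gamma^2\circledast\sigma(U).
\]
By Duhamel's formula and the stochastic Fubini theorem, $U(0)=u_0$ and, in the mild sense,
\begin{equation}\label{U}
\partial_tU=\partial_y^2U+\big[\tilde\sigma(U)\1_S+\sigma(U)\1_{S^c}\big]\dot W+r^{-2}f+c.
\end{equation}
Here the control $c=c^0+c^1\circledast\tilde\sigma(U)+c^2\circledast\sigma(U)$ vanishes for $|y|>2\sqrt\tau$.

\subsection{Conditioning the noise}

For $0\le k\le n$, define the Gaussian process
\[
X_k(t)=\int_{(J_k\cap(0,t))\times S}\Gamma^1_{t-s}(0\,,z)\,\sigma(a_kz/r^2)\,W(\d s\,\d z).
\]
It vanishes outside $J_k\cup J_{k+1}\cup J_{k+2}$. Let
\[
A_k=\big\{|X_k|\le(1-4\eta)r\text{ on }J_k\,,\ |X_k|\le\eta r\text{ on }J_{k+1}\cup J_{k+2}\big\}.
\]
This event depends only on the noise in $J_k\times S$, so the $A_k$ are independent.

By scaling and Lemma \ref{lem:Lambda}(1)--(2), the first condition in $A_k$ has probability at least $\exp\{-L\Lambda(g_{a_k},1-4\eta)\}$. For $t>0$ we have $\|X_k'((k+1)\tau+t)\|_2\lesssim t^{-3/4}$. So, by \eqref{Tal}, the second has probability at least $\exp\{-CL^{1/4}\}$. Royen's inequality gives
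\begin{equation}\label{Ak}
\P(A_k)\ge\exp\{-L\Lambda(g_{a_k},1-4\eta)-CL^{1/4}\}\ge\e^{-C_0L}.
\end{equation}

Let $\Q=\P(\,\cdot\mid A_0\cap\dots\cap A_n)$. Under $\Q$, the noise off $S$ is still a white noise in the filtration $\{\F_t\}$, so the BDG inequality applies to it. In $S$ we use the following substitute. If $\Phi$ is predictable, and $|\Phi|\le\bar\Phi$ for a non-random function $\bar\Phi$, then
\begin{equation}\label{QBDG}
\Big\|\int_{J_k\times S}\Phi\,\d W\Big\|_{L^m(\Q)}\le2\sqrt m\,\e^{C_0L/m}\|\bar\Phi\|_{L^2(J_k\times S)}\qquad(m\ge2).
\end{equation}
Indeed, the events $A_i$ with $i>k$ are independent of $\F_{(k+1)\tau}$, and those with $i<k$ belong to $\F_{k\tau}$. Bound $\1_{A_k}/\P(A_k)$ by $\e^{C_0L}$, and apply the BDG inequality conditionally on $\F_{k\tau}$.

\begin{lemma}\label{lem:Q}
We have $r^2U\to v$, uniformly on $[0\,,\eps]\times\T$, in $\Q$-probability. With $\Q$-probability tending to one, the following hold for all $k\le n$ and $t\in J_k\cap[0\,,\eps]$:
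\begin{equation}\label{near}
\sup_{|y|\le2\sqrt\tau}|U(t\,,y)-a_ky/r^2|\le r^{1/4},\qquad|U(t\,,0)|\le r.
\end{equation}
Moreover, $\E_\Q\|c\|_{L^2([0,\eps]\times\T)}^2\lesssim L^{-1/3}N$.
\end{lemma}

\begin{proof}
A value of $\Gamma^1\circledast\Phi$ involves the noise of at most three blocks, and an increment involves at most six. By \eqref{QBDG} with $m=24$, the bounds \eqref{incr} and \eqref{Kol} therefore hold under $\Q$ for this field whenever $|\Phi|\le M$, with constants $C_L$. Its values have $L^{24}(\Q)$-norm at most $C_LMr$, and so
\begin{equation}\label{blocksup}
\Big\|\sup_{t\in J_k\cap[0,\eps]}|(\Gamma^1\circledast\Phi)(t\,,0)|\Big\|_{L^{24}(\Q)}\le C_LMr.
\end{equation}
Next,
\begin{equation}\label{sigmaU}
\sup_{t\le\eps,\,y\in\T}\|\sigma(U(t\,,y))\|_{L^{24}(\Q)}\lesssim1.
\end{equation}
This is clear in case (B). In case (A), $U^0$ is bounded and $\|U^1(t\,,y)\|_{L^{24}(\Q)}\le C_Lr\le1$. So \eqref{sigmaU} follows from the BDG inequality for $U^2$ and Gronwall's lemma.

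Consequently $[U^1+U^2]$ is bounded in $L^{24}(\Q)$, which proves the first assertion. It also shows that, with $\Q$-probability tending to one, $U^1+U^2$ differs from its value at $y=0$ by at most $r^{1/3}$ on $\{|y|\le2\sqrt\tau\}$. We have $U^2(t\,,0)=0$. By \eqref{blocksup} and a union bound over the $O(r^{-4})$ blocks, $\sup_t|U^1(t\,,0)|\le r^{1/3}$ with $\Q$-probability tending to one. Finally,
\[
|r^{-2}v(t\,,y)-a_ky/r^2|+|U^0(t\,,y)|\le C_Lr^2\quad\text{for }t\in J_k\text{ and }|y|\le2\sqrt\tau.
\]
These estimates prove the first inequality in \eqref{near}.

On the event that it holds, $\Phi(s\,,z):=\tilde\sigma(U(s\,,z))-\sigma(a_kz/r^2)$ satisfies $|\Phi|\le Cr^{1/4}$ on $J_k\times S$ up to time $\eps$, for every $k$. On that event,
\[
U(t\,,0)=U^0(t\,,0)+\sum_kX_k(t)+(\Gamma^1\circledast\Phi)(t\,,0)
\]
is unchanged if we truncate $\Phi$ at $\pm Cr^{1/4}$. By \eqref{blocksup}, the truncated last term exceeds $\eta r$ somewhere with $\Q$-probability at most $C_Lr^{-4}r^6$. Since $|\sum_kX_k|\le(1-2\eta)r$ $\Q$-a.s.\ and $|U^0(t\,,0)|\le C_Lr^2$, the second inequality in \eqref{near} follows.

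It remains to bound the three parts of $c$, using \eqref{c}. First, $\|c^0\|_{L^2}^2\le C_Lr^2N$. Second, \eqref{QBDG} with $m=L$ gives $\E_\Q|(c^1\circledast\tilde\sigma(U))(t\,,y)|^2\lesssim L\tau^{-2}w$. Hence
\[
\E_\Q\|c^1\circledast\tilde\sigma(U)\|_{L^2}^2\lesssim\eps L\tau^{-3/2}w=L^{-1/3}N.
\]
Third, by \eqref{sigmaU} and the It\^o isometry,
\[
\E_\Q\|c^2\circledast\sigma(U)\|_{L^2}^2\lesssim\frac{\eps}{w}\int_0^\infty\!\!\int_{|z|>w}t^{-2}\e^{-2z^2/(Ct)}\,\d z\,\d t\lesssim\frac\eps{w^2}=L^{-1/3}N.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{pr:low}}

Let $h=(r^{-2}f+c)/\tilde\sigma(U)$, and let $C_1$ be a large constant. Define $\varrho$ as the smallest of the following times:
\begin{itemize}
\item the time $\eps$;
\item the first time $t$ at which $\int_0^t\int_\T h^2=C_1N$;
\item in case (A), the first time $t$ at which $\max_{|y|\le2\sqrt\tau}|U(t\,,y)|\ge z_0$.
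\end{itemize}
By \eqref{U}, up to time $\varrho$ the field $U$ solves \eqref{u} with the noise $\dot W+h$. Put $\hat h=h\1_{\{t\le\varrho\}}$ and
\[
\mathcal E=\exp\Big(-\int\hat h\,\d W-\tfrac12\|\hat h\|_{L^2}^2\Big).
\]
Girsanov's theorem shows that $\dot W+\hat h$ is a white noise under $\mathcal E\cdot\P$. By uniqueness for \eqref{u},
\begin{equation}\label{Gir}
\Pi(\eps\,,r)\ge\E_\Q\Big[\mathcal E\,;\ \varrho=\eps\,,\ \sup_{t\le\eps}|U(t\,,0)|\le r\Big]\prod_{k\le n}\P(A_k).
\end{equation}

Lemma \ref{lem:Q} and \eqref{level} imply that $\|f/\tilde\sigma(U)\|_{L^2}^2\to2\cI(v)$ in $\Q$-probability. Also $r^{-4}\|f\1_S\|_{L^2}^2=o(N)$. By the same lemma and Markov's inequality, there is thus an event of $\Q$-probability at least $3/4$ on which \eqref{near} holds and
\[
\tfrac12\|h\|_{L^2}^2\le r^{-4}\cI(v)+CL^{-1/6}N,\qquad\|h\1_S\|_{L^2}^2\le CL^{-1/3}N.
\]
On this event $\varrho=\eps$, provided that $C_1$ is large.

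Under $\Q$, the integral $\int\hat h\1_{S^c}\,\d W$ has second moment at most $C_1N$, so it is $o(N)$ in probability. For the integral over $S$, note that $\Q\le\e^{2C_0N}\P$ by \eqref{Ak}. The exponential martingale inequality under $\P$ gives
\[
\Q\Big\{\int\hat h\1_S\,\d W>L^{-1/12}N\,,\ \|\hat h\1_S\|_{L^2}^2\le CL^{-1/3}N\Big\}\le\exp\Big\{2C_0N-\frac{L^{1/6}N}{2C}\Big\}.
\]
This tends to zero if $L$ is large. Therefore the expectation in \eqref{Gir} is at least $\frac12\exp\{-r^{-4}\cI(v)-CL^{-1/12}N\}$. By \eqref{Ak},
\[
\log\Pi(\eps\,,r)\ge-r^{-4}\cI(v)-L\sum_{k\le n}\Lambda(g_{a_k},1-4\eta)-CL^{-1/12}N.
\]
In case (A) the summands are all equal. In case (B), $r^4L\sum_k$ is a Riemann sum of a continuous function, by Lemma \ref{lem:Lambda}(4). Divide by $N$ and let $N\to\infty$. Then let $L\to\infty$, and finally let $\eta\downarrow0$, using Lemma \ref{lem:Lambda}(4) once more.\qed

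\section{Proof of Corollary \ref{cor}}\label{sec:cor}

Put $\ell=\lambda/\pi$, and write $\Pi_\sigma$ to show the dependence on $\sigma$. We work with positive, even, $1$-Lipschitz functions $\sigma$ that satisfy $\sigma(0)=1$ and are constant near infinity. For $s>0$, let $\cJ(\sigma\,,s\,,T)$ be the infimum in Theorem \ref{th:var} with $\sigma_\pm$ replaced by $s$. Let $\sigma^{R,s}$ be the even function that agrees with $\sigma$ on $[-R\,,R]$, then moves at unit speed to the level $s$, and stays there. We need three facts.

\begin{enumerate}
\item[(i)] $\lim_{s\downarrow0}\cJ(\sigma\,,s\,,T)=\ell T$, and $\lim_{s\to\infty}\cJ(\sigma\,,s\,,T)\le T\Lambda_\sigma(a)$ for every $a$.
\item[(ii)] As $R\to\infty$, $\Lambda_{\sigma^{R,s}}\to\Lambda_\sigma$ boundedly and locally uniformly. Moreover, $\cJ(\sigma^{R,s},s',T)\to\cJ(\sigma\,,s',T)$ for every $s'>0$.
\item[(iii)] For fixed $T$ and $r$, $|\Pi_{\sigma'}(T,r)-\Pi_\sigma(T,r)|\to0$ as $R\to\infty$, uniformly over all Lipschitz $\sigma'$ that agree with $\sigma$ on $[-R\,,R]$.
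\end{enumerate}

To prove these, note that only those $v$ with $\cI(v)\le\ell T$ matter in $\cJ(\sigma\,,s\,,T)$. By \eqref{level} and parabolic regularity, they satisfy
\[
\int_0^T|\partial_yv(t\,,0)|^2\,\d t\lesssim\|\partial_tv-\partial_y^2v\|_{L^2}^2\le2s^2\ell T.
\]
This bound, Chebyshev's inequality, and Lemma \ref{lem:Lambda}(4) give (ii) and the first half of (i). For the second half, use $v(t\,,y)=a\pi^{-1}\min(t/t_0\,,1)\sin(\pi y)$, and let $s\to\infty$ and then $t_0\downarrow0$. Fact (iii) holds because the two solutions agree until one of them leaves $[-R\,,R]$.

Start from $\sigma^{(0)}(z)=\max(1-|z|\,,1/2)$. By Lemma \ref{lem:Lambda}, $\Lambda_{\sigma^{(0)}}(a)\to\ell/16$ as $a\to\infty$. Fix $a_*$ with $\Lambda_{\sigma^{(0)}}(a_*)<\ell/4$. By (i), there are $s_0,s_1>0$ such that, for $i=0$,
\begin{equation}\label{two}
\cJ(\sigma^{(i)},s_0\,,T)>3\ell T/4\quad\text{and}\quad\cJ(\sigma^{(i)},s_1\,,T)<\ell T/4.
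\end{equation}
For $i\ge1$, define inductively $\sigma^{(i)}=(\sigma^{(i-1)})^{R_i,s}$, where $s=s_1$ for odd $i$ and $s=s_0$ for even $i$. By (ii), \eqref{two} persists if $R_i>R_{i-1}+1$ is large. Theorem \ref{th:var} provides $r_i<1/i$ such that $-r_i^4\log\Pi_{\sigma^{(i)}}(T,r_i)$ is below $\ell T/4$ for odd $i$, and is finite and above $3\ell T/4$ for even $i$. By (iii), we may take $R_{i+1}$ so large that later modifications change this probability by a factor of at most $2$. Then $\sigma^{(1)}$ proves (1), and $\lim_i\sigma^{(i)}$ proves (2).

For (3), run the same induction, but preserve $\Lambda_{\sigma^{(i)}}(a_*)<\ell/4$ in place of \eqref{two}. At stage $i$, use (i) to choose $s\ge1$ with $\cJ(\sigma^{(i-1)},s\,,1/i)<\ell/(4i)$. Next choose $R_i$ by (ii) and (iii). Finally, Theorem \ref{th:var} provides $r_i$ such that $\phi_i:=1/(ir_i^4)$ exceeds $\phi_{i-1}+1$ and
\[
\phi_i^{-1}\log\Pi_{\sigma^{(i)}}(1/i\,,r_i)>-\ell/4.
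\]
For $\sigma=\lim_i\sigma^{(i)}$, the limit \eqref{short} fails for every $\phi$ with $\phi(1/i)=\phi_i$. This $\sigma$ is at least $1/2$, and it is unbounded by Theorem \ref{th:short}(a).\qed

\end{document}
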